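\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rbar}{\bar{\mathbb{R}}}
\newcommand{\RPR}[1]{\mathbb{R}_{\mathrm{PR}(#1)}}
\newcommand{\SR}{\mathrm{SR}}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\le}{\leqslant}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\title[Local interdefinability: a short proof]{A short proof of the local interdefinability theorem for Weierstrass functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

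\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jones, Kirby and Servi that isogeny and Schwarz reflection account for all local definability among exponentiation and the Weierstrass $\wp$-functions. After Gabrielov's theorem of the complement, the proof needs only calculus on a semialgebraic cell of least dimension, and residues and traces on a compact Riemann surface.
\end{abstract}

\maketitle

\section{Introduction}

Bianconi \cite{Bia97} proved that the real exponential field does not define the sine function on any interval, by combining model completeness with Ax's functional form \cite{Ax71} of Schanuel's conjecture. Jones, Kirby and Servi \cite{JKS} went on to determine which Weierstrass $\wp$-functions can be defined locally from others and from exponentiation. The purpose of this note is to give a short proof of their theorem which quotes no result of Ax--Schanuel type.

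Let $\W$ consist of the complex exponential function and the functions $\wp_\Lambda$, for all lattices $\Lambda\subseteq\C$. For $\F\subseteq\W$, let $\RPR{\F}$ be the expansion of the real field $\Rbar$ by the proper restrictions of the members of $\F$, as recalled in section~\ref{sec:def}. We say that $\wp_{\Lambda'}$ is \emph{isogenous} to $\wp_\Lambda$ if $\alpha\Lambda\subseteq\Lambda'$ for some $\alpha\in\C^\times$, and \emph{ISR-equivalent} to $\wp_\Lambda$ if it is isogenous either to $\wp_\Lambda$ or to the Schwarz reflection $\wp_{\bar\Lambda}$. These are equivalence relations, and we extend both to $\W$ by putting $\exp$ in a class by itself. Definability is always with parameters.

\begin{theorem}\label{main}
For $\F\subseteq\W$ and $g\in\W$, the following are equivalent.
\begin{enumerate}[(a)]
\item $g$ is ISR-equivalent to a member of $\F$.
\item $g$ is locally definable in $\RPR{\F}$.
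\item Some uncountable subset of the graph of $g$ is definable in $\RPR{\F}$.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) is \cite[Theorem~1.1]{JKS}, with the case $g=\exp$ giving the last assertion of that theorem. Condition (c) comes at no extra cost.

The original proof passes to a pregeometry on $\C$, which Wilkie \cite{Wil08} had described by means of derivations. It computes dimensions in this pregeometry with a Hrushovski predimension, extending derivations along transfinite chains of fields and applying Kirby's Ax--Schanuel theorem for semiabelian varieties \cite{Kir09}. McCulloch \cite{McC} later proved related results for a single $\wp$-function by Bianconi's method. He extracts a nonsingular system of equations from Gabrielov's theorem \cite{Gab96} and obtains conflicting bounds on a transcendence degree, one of them from an Ax--Schanuel theorem.

We also start from Gabrielov's theorem, but we use the existential formula just as it comes. It presents a definable set by equations $z_j=\ell_j(w_j)$ on a semialgebraic set, where the $\ell_j$ are local inverses of members of $\F$. We pass to a cell of least dimension which still accounts for uncountably many points of the graph of $g$. On that cell, minimality forces a local inverse of $g$ to be a semialgebraic function plus a \emph{linear} combination of the $\ell_j(w_j)$ and their conjugates. Residues and traces exclude such an identity unless (a) holds. No pregeometry, predimension or analysis of algebraic subgroups is needed, and complex multiplication plays no part. The same ingredients give the second theorem of Jones, Kirby and Servi \cite[Theorem~1.2]{JKS}.

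\begin{theorem}\label{sets}
Let $\F_1,\F_2\subseteq\W$, with no member of $\F_1$ ISR-equivalent to a member of $\F_2$. Then the only sets definable in both $\RPR{\F_1}$ and $\RPR{\F_2}$ are the semialgebraic sets.
\end{theorem}

This is proved in the last section, which is not needed for Theorem~\ref{main}. In \cite{JKS} both theorems are deduced from a more technical statement about holomorphic functions, Theorem~7.2 there, which we neither use nor reprove.

Our two main steps have classical sources. Lemma~\ref{cell} is a semialgebraic form of Ax's argument \cite{Ax71,Ax72} that a dependence between closed forms can be given constant coefficients; see also \cite{Ros76,Kir09}. The traces and residues of section~\ref{sec:wp} go back to Abel and Liouville. The principle that an implicit expression for an integral can be made explicit and linear is found in work of Ritt and Risch on elementary integrals \cite{Ris76}. Closest to our route are the papers of Pila and Tsimerman \cite{PT}, who derive a linear form for abelian integrals from Ax--Schanuel and express it through traces, and of Jaoui and Kirby \cite{JK}, who extend Liouville's theory to functions definable from restricted complex exponentiation and so recover the nondefinability of elliptic integrals in that structure. Our contribution is the short direct passage from a real existential formula to the linear identity.

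\section{Local definability}\label{sec:def}

In this section we put definable sets into a convenient form. We identify $\C$ with $\R^2$. A \emph{proper restriction} of $f\in\W$ is its restriction to an open rectangle with rational corners whose closure contains no pole of $f$. A function is \emph{locally definable} if it is definable on some neighbourhood of each point of its domain.

Every $f\in\W$ satisfies an equation $(f')^2=P_f(f)$, where $P_f(w)=w^2$ for the exponential and $P_f(w)=4w^3-g_2w-g_3$ for a $\wp$-function. Hence $f''=\frac12P_f'(f)$. By a \emph{logarithm} of $f$ we mean a holomorphic function $\ell$ on an open disc $D$ with $f(\ell(w))=w$. Putting $y=f'\circ\ell$, we have
\begin{equation}\label{log}
d\ell=\frac{dw}{y},\qquad y^2=P_f(w),\qquad y\neq0\ \text{ on } D.
\end{equation}
The function $y$ is semialgebraic, since its graph is a connected component of $\{(w,y)\in D\times\C : y^2=P_f(w)\}$.

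\begin{defn}
An \emph{$\F$-system} is a semialgebraic set $X\subseteq\R^n\times\C^{2m}$, with coordinates $(x,z_1,w_1,\dots,z_m,w_m)$, together with functions
\[h_j=z_j-\ell_j(w_j)\colon X\to\C\qquad(j=1,\dots,m),\]
where each $\ell_j$ is a logarithm of a member of $\F$, defined on a disc containing $w_j(X)$. Its \emph{solution set} is $S=\{p\in X: h_1(p)=\dots=h_m(p)=0\}$.
\end{defn}

We use \cite[Theorem~1]{Gab96} in its usual model-theoretic form.

\begin{fact}[Gabrielov]\label{gab}
Let $\A$ be a set of real functions, each analytic near a closed box, restricted to that box and extended by zero. Suppose that on its box, each first partial derivative of each member of $\A$ is a real polynomial in members of $\A$. Then every set definable in $(\Rbar,\A)$ is existentially definable there.
\end{fact}

\begin{lemma}\label{systems}
Every $Y\subseteq\R^n$ definable in $\RPR{\F}$ is a countable union of projections $x(S)$ of solution sets of $\F$-systems.
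\end{lemma}

\begin{proof}
Let $\A$ consist of the real and imaginary parts of $f$ and $f'$, for $f\in\F$, on the closed rational rectangles without poles of $f$. Fact~\ref{gab} applies by the Cauchy--Riemann equations and the formula for $f''$, so $Y$ is existentially definable in $(\Rbar,\A)$. Name all subterms by new variables, and split into cases according to whether each argument lies in its rectangle. Then $Y$ becomes a finite union of projections of sets, each given by a semialgebraic condition and finitely many conditions
\[(z_j,w_j,y_j)\in\Gamma_{f_j},\qquad\text{where } f_j\in\F \text{ and } \Gamma_f=\{(z,f(z),f'(z)) : z\in\operatorname{dom}f\}.\]
By the inverse function theorem, $\Gamma_f$ is the union of the countably many points where $f'=0$ and countably many sets $\{(\ell(w),w,y(w)) : w\in D\}$ as in \eqref{log}. Choose one of these pieces for each $j$. All the resulting conditions are semialgebraic except the equations $z_j=\ell_j(w_j)$. The Tarski--Seidenberg theorem eliminates the quantified variables which do not occur in these equations.
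\end{proof}

\section{Nash cells}

A \emph{Nash function} on the cube $(0,1)^d$ is an analytic semialgebraic function, with real or complex values. Nash functions are closed under the ring operations and partial differentiation, and those of one variable are algebraic. A \emph{Nash cell} is the image of a cube under an embedding with Nash coordinates, and we identify it with the cube. Every semialgebraic set is a finite union of Nash cells \cite[Proposition~2.9.10]{BCR}. By \eqref{log}, the functions $h_j$ of a system have Nash partial derivatives on any Nash cell contained in $X$.

\begin{lemma}\label{cell}
Let $X$ be semialgebraic and let $S\subseteq X$. Fix a $\sigma$-ideal of subsets of $S$, call its members small and the other subsets large, and assume that $S$ is large. Then there is a Nash cell $M\subseteq X$, with $S\cap M$ large, such that:
\begin{enumerate}[(i)]
\item A Nash function on $M$ which vanishes on a large set is zero.
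\item Let $H$ be a finite-dimensional real vector space of analytic functions $M\to\R$ which vanish on $S\cap M$ and have Nash partial derivatives. Then the map $h\mapsto d_ph$ is injective on $H$ for all $p\in S\cap M$ outside a small set.
\end{enumerate}
\end{lemma}

\begin{proof}
Some Nash cell in $X$ meets $S$ in a large set. Let $M$ be such a cell of least dimension. The zero set of a nonzero Nash function on $M$ is a finite union of Nash cells of lower dimension, which gives (i).

For (ii), let $r$ be the greatest rank of the map $h\mapsto d_ph$ as $p$ ranges over $M$. Choose $h_1,\dots,h_r\in H$ whose Jacobian matrix has an $r\times r$ minor $\Delta\not\equiv0$. By (i), $\Delta$ vanishes only on a small subset of $S\cap M$, so it is enough to show that $h_1,\dots,h_r$ span $H$.

Let $h\in H$. On the dense open set where $\Delta\ne0$, the maximality of $r$ and Cramer's rule give
\[dh=\sum_{i=1}^r\frac{\Delta_i}{\Delta}\,dh_i,\]
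with the $\Delta_i$ Nash on $M$. There $h_1,\dots,h_r$ are locally part of a coordinate system, and $h$ is independent of the remaining coordinates. So this set is covered by countably many open sets $V$, on each of which $h=\Phi(h_1,\dots,h_r)$ for some analytic $\Phi$, and hence $\Delta_i/\Delta=(\partial_i\Phi)(h_1,\dots,h_r)$.

Choose $V$ with $S\cap V$ large. Since $h_1,\dots,h_r$ vanish on $S\cap V$, the function $\Delta_i/\Delta$ takes the constant value $c_i=\partial_i\Phi(0)$ there. By (i), $\Delta_i=c_i\Delta$ on all of $M$. Therefore $h-\sum c_ih_i$ is constant, and it is zero because it vanishes on $S\cap M$.
\end{proof}

\section{Weierstrass functions and their logarithms}\label{sec:wp}

We need three standard properties of $\wp=\wp_\Lambda$, for which see \cite[Chapter~VI]{Sil09}. Every even $\Lambda$-periodic meromorphic function is a rational function of $\wp$. The map $(\wp,\wp')$ identifies $\C/\Lambda$ with the projective cubic $y^2=P_\wp(w)$, and $dz$ with $dw/y$. Every holomorphic map $\C/\Lambda\to\C/\Lambda'$ has the form $z\mapsto\alpha z+\beta$ with $\alpha\Lambda\subseteq\Lambda'$.

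\subsection*{Isogeny and Schwarz reflection}

Write $f^\SR(z)=\overline{f(\bar z)}$, so that $\exp^\SR=\exp$ and $\wp_\Lambda^\SR=\wp_{\bar\Lambda}$. We begin with the easy direction of Theorem~\ref{main}.

\begin{prop}\label{easy}
If $g$ is ISR-equivalent to $f\in\F$, then $g$ is locally definable in $\RPR{\F}$.
\end{prop}

\begin{proof}
The case $g=\exp$ is trivial, and Schwarz reflection preserves local definability. So suppose that $f=\wp_\Lambda$ is locally definable, that $g=\wp_{\Lambda'}$, and that $\alpha\Lambda\subseteq\Lambda'$ with $\alpha\ne0$. For $a\in\frac12\Lambda$ the function $g(\alpha(z+a))$ is even and $\Lambda$-periodic, so it is a rational function of $f(z)$. Thus $g$ is definable near $\alpha(z+a)$ whenever $z\notin\Lambda$. Taking $a=0$ and one $a\notin\Lambda$ covers every point of $\C$, even the poles of $g$.
\end{proof}

\subsection*{Linear relations between logarithms}

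The hypothesis of non-isogeny is used through the following observation.

\begin{lemma}\label{trace}
Let $C$ be a compact Riemann surface, and let $\phi\colon C\to\C/\Lambda$ and $\psi\colon C\to\C/\Lambda'$ be holomorphic. If $\wp_\Lambda$ and $\wp_{\Lambda'}$ are not isogenous, then
\[\int_C\psi^*dz\wedge\overline{\phi^*dz}=0.\]
\end{lemma}

\begin{proof}
We may assume that $\phi$ is not constant. Define $T\colon\C/\Lambda\to\C/\Lambda'$ by $T(z)=\sum_{\phi(p)=z}\psi(p)$, counting multiplicities. This map is continuous, and holomorphic away from the branch values of $\phi$, hence holomorphic. As there is no isogeny, $T$ is constant. Summing over the sheets of $\phi$ shows that the integral equals $\int_{\C/\Lambda}T^*dz\wedge d\bar z=0$.
\end{proof}

For a Nash cell $M$, let $L_\F(M)$ be the complex span of the functions $\ell\circ w$ and $\overline{\ell\circ w}$, where $\ell\colon D\to\C$ is a logarithm of a member of $\F$ and $w\colon M\to D$ is Nash.

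\begin{prop}\label{abel}
Suppose that no member of $\F_1$ is ISR-equivalent to a member of $\F_2$. If $u_i\in L_{\F_i}(M)$ for $i=1,2$ and $v=u_1-u_2$ is Nash, then $u_1$ and $u_2$ are constant.
\end{prop}

\begin{proof}
If $\ell$ is a logarithm of $f$, then $\ell^\SR$ is a logarithm of $f^\SR$, and $\overline{\ell\circ w}=\ell^\SR\circ\bar w$. So after closing each $\F_i$ under Schwarz reflection, we may assume that $u_i$ is a linear combination of terms $\ell\circ w$. Restricting to line segments, we may also assume that $M$ is an interval, with coordinate $t$.

Each term has differential $dw/y$ as in \eqref{log}. The finitely many functions $w$ and $y$ which occur, together with $v$, generate a finite extension of $\C(t)$. Let $C$ be its compact Riemann surface. Then the $du_i$ become meromorphic forms $\eta_i$ on $C$, with $\eta_1-\eta_2=dv$. A logarithm of $\exp$ contributes a multiple of $dw/w$, which has at most simple poles. A logarithm of $\wp_\Lambda$ contributes a multiple of the holomorphic form $\phi^*dz$, where $\phi\colon C\to\C/\Lambda$ is the map given by $(w,y)$.

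A pole of $v$ would be a multiple pole of $dv$. So $v$ is constant, and $\eta_1$ and $\eta_2$ are the same form $\eta$. By symmetry we may assume that $\exp\notin\F_2$. Then $\eta$ is holomorphic, and hence so is the total contribution $\sum c_j\,dw_j/w_j$ of $\exp$ to $\eta_1$. Expressing the $c_j$ in a $\Z$-basis of the group they generate, and replacing the $w_j$ by the corresponding monomials, we may take the $c_j$ to be linearly independent over $\Q$. The residue $\sum c_j\ord_p w_j$ vanishes at every $p\in C$. So the $w_j$ have no zeros or poles, they are constant, and this contribution is zero.

Thus $\eta$ is a linear combination of forms $\phi^*dz$ coming from $\F_1$, and also of forms $\psi^*dz$ coming from $\F_2$. Lemma~\ref{trace} gives $\int_C\eta\wedge\bar\eta=0$, so $\eta=0$.
\end{proof}

\section{Definability of one function from others}

We now put the pieces together.

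\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{easy} shows that (a) implies (b), and clearly (b) implies (c). Suppose that (a) fails and that $Y$ is an uncountable definable subset of the graph of $g$. Apart from countably many points, this graph is covered by countably many products of discs, in each of which it lies on the graph of a logarithm. Intersecting $Y$ with one of them, we may assume that $z_0=\ell_0(w_0)$ for all $(z_0,w_0)\in Y$, where $\ell_0\colon D\to\C$ is a logarithm of $g$.

By Lemma~\ref{systems} there is an $\F$-system $X,h_1,\dots,h_m$, with $x=(z_0,w_0)$, whose solution set $S$ has uncountable projection $x(S)\subseteq Y$. We may add the condition $w_0\in D$ to $X$. Then $h_0=z_0-\ell_0(w_0)$ is defined on $X$ and vanishes on $S$. Call $A\subseteq S$ small if $x(A)$ is countable, take $M$ from Lemma~\ref{cell}, and restrict all functions to $M$.

Let $e_1,\dots,e_r$ be a basis of the real span $H$ of the real and imaginary parts of $h_1,\dots,h_m$. Let $e$ be the real or the imaginary part of $h_0$. We claim that $e\in H$. If not, Lemma~\ref{cell}(ii) applied to $H\oplus\R e$ gives a point of $S\cap M$ at which
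\[(e_1,\dots,e_r,e)\colon M\to\R^{r+1}\]
is a submersion. This point is sent to $0$, so some $q\in M$ is sent to $(0,\dots,0,\varepsilon)$ with $\varepsilon\ne0$. Then $q\in S$ but $h_0(q)\neq0$, which is impossible.

It follows that $h_0=\sum_{j=1}^m(c_jh_j+c_j'\bar h_j)$ for some $c_j,c_j'\in\C$. In other words,
\[\ell_0(w_0)-\sum_{j=1}^m\Bigl(c_j\ell_j(w_j)+c_j'\overline{\ell_j(w_j)}\Bigr)=z_0-\sum_{j=1}^m\bigl(c_jz_j+c_j'\bar z_j\bigr)\quad\text{on } M.\]
The right side is Nash. By Proposition~\ref{abel}, with $\F_1=\{g\}$ and $\F_2=\F$, the function $\ell_0(w_0)$ is constant on $M$. Hence $z_0=\ell_0(w_0)$ and $w_0=g(z_0)$ are constant on $S\cap M$. This contradicts the largeness of $S\cap M$.
\end{proof}

\section{Sets definable in two structures}

For the second theorem we need some standard o-minimality. Each $\RPR{\F}$ is a reduct of $\R_{\mathrm{an},\exp}$, which is o-minimal and has analytic cell decomposition \cite{DM94}. Every o-minimal expansion of $\Rbar$ has $C^1$ cell decomposition, and the frontier of a nonempty definable set has lower dimension than the set \cite[Chapters~4 and~7]{vdD98}.

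\begin{proof}[Proof of Theorem~\ref{sets}]
Let $Y\subseteq\R^n$ be definable in both structures. We use induction on $d=\dim Y$, the case of finite $Y$ being clear. By cell decomposition in $(\Rbar,Y)$, we may assume that $Y$ is a $C^1$ cell. Partition $Y$ into finitely many analytic cells of $\R_{\mathrm{an},\exp}$, and let $Y'$ be one of dimension $d$. We first show that $Y'$ lies in a real algebraic set of dimension $d$.

By Lemma~\ref{systems} and Baire's theorem, there are $\F_i$-systems on sets $X_i$, for $i=1,2$, whose solution sets satisfy $x(S_i)\subseteq Y$, with $x(S_1)\cap x(S_2)\cap Y'$ not meagre in $Y'$. Let $X=X_1\times_{\R^n}X_2$ and $S=S_1\times_{\R^n}S_2$. Call $A\subseteq S$ small if $x(A)\cap Y'$ is meagre in $Y'$, and take $M$ from Lemma~\ref{cell}. Let $H_i$ be the real span of the real and imaginary parts of the functions of the $i$th system, restricted to $M$. Its common zero set $Z_i\subseteq M$ satisfies $x(Z_i)\subseteq Y$.

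An element of $H_1\cap H_2$ can be written as $v_1-u_1=v_2-u_2$, with $v_i$ Nash and $u_i\in L_{\F_i}(M)$. It is Nash by Proposition~\ref{abel}, and hence zero by Lemma~\ref{cell}(i). So we can apply Lemma~\ref{cell}(ii) to the direct sum $H_1\oplus H_2$. For all $p\in S\cap M$ outside a small set, it shows that $Z_1$ and $Z_2$ are manifolds near $p$ with
\[T_pZ_1+T_pZ_2=T_pM.\]
The map $d_px$ sends both summands into $T_{x(p)}Y$, so it has rank at most $d$. By Lemma~\ref{cell}(i) applied to minors, $dx$ has rank at most $d$ throughout $M$. Hence the semialgebraic set $x(M)$ has dimension at most $d$, and so does its Zariski closure. This closure meets the connected analytic manifold $Y'$ in a non-meagre set, so it contains $Y'$.

The cells $Y'$ of dimension $d$ have dense union in $Y$, so $Y$ lies in a real algebraic set $V$ of dimension $d$. The boundary $B$ of $Y$ in $V$ is covered by the frontiers of $Y$ and $V\smallsetminus Y$, so $\dim B<d$. By induction, $B$ and $Y\cap B$ are semialgebraic. Finally, $Y\smallsetminus B$ is a union of connected components of the semialgebraic set $V\smallsetminus B$, so it is semialgebraic too.
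\end{proof}

\end{document}
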